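\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prp]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\title[Spherical objects on Kodaira cycles via train tracks]{Spherical objects and transitivity on Kodaira cycles via train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

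\begin{document}

\begin{abstract}
We give a short proof of Opper's classification of spherical objects on a cycle of $n$ projective lines by non-separating simple loops on the $n$-punctured torus, and of his theorem that auto-equivalences act transitively on these objects. A perfect complex is encoded by short exact sequences of vector spaces placed at the switches of a train track. If the complex is spherical, the track can be split repeatedly until a single embedded circle remains. The proof works over every field. It needs no classification of indecomposable objects, no categorical resolution, no mirror symmetry and no mapping class groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The subject of this paper is the Kodaira cycle $C_n$, the nodal curve of arithmetic genus one which consists of $n\geq 1$ projective lines arranged in a circle. A perfect complex on $C_n$ is \textit{spherical} if its graded endomorphism algebra is two-dimensional. Line bundles and skyscraper sheaves of smooth rational points are examples. By work of Seidel and Thomas \cite{ST}, each spherical object defines an auto-equivalence of $\Db(C_n)$, its \textit{spherical twist}.\medskip

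\noindent In connection with the Yang--Baxter equation, Polishchuk \cite{Pol} asked whether all spherical objects lie in one orbit of the group of auto-equivalences. Burban and Kreu{\ss}ler \cite{BK} settled the case $n=1$, and Lekili and Polishchuk \cite{LP19} treated simple vector bundles for all $n$. The general problem was solved by Opper, who also classified the spherical objects \cite[Theorems 6.1 and 6.2]{Opp}.

His proof embeds $\Perf(C_n)$ into the derived category of a gentle algebra by means of a non-commutative resolution \cite{BD11}. It then uses the description of all indecomposable objects of that category and of their morphisms by curves \cite{OPS}, the identification of spherical twists with Dehn twists \cite{Opp19}, and generators of the mapping class group. Another route to the classification leads through mirror symmetry \cite{LP17} and the results on Fukaya categories of surfaces in \cite{HKK,AS}. It also rests on a classification of all indecomposable objects.\medskip

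\noindent We prove Opper's two theorems directly. In both statements, $n\geq 1$ and $\Bbbk$ is an arbitrary field; in \cite{Opp} it is algebraically closed.

\begin{Introthm}\label{ThmA}
Up to isomorphism and shift, the spherical objects of $\Perf(C_n)$ correspond bijectively to the pairs $([\gamma],\lambda)$, where $[\gamma]$ is a homotopy class of unoriented non-separating simple loops on the $n$-punctured torus and $\lambda\in\Bbbk^\times$.

The structure sheaf corresponds to a horizontal loop, and skyscraper sheaves of smooth rational points correspond to vertical loops. If $E$ and $E'$ are spherical and not shifts of each other, then $\dim\Hom^\bullet(E,E')$ is the geometric intersection number of their loops.
\end{Introthm}

\begin{Introthm}\label{ThmB}
Any spherical object of $\Perf(C_n)$ is mapped to any other by an auto-equivalence of $\Db(C_n)$ which is a composition of spherical twists and a shift.
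\end{Introthm}

\noindent The simplification comes from using sphericity at the start. Beilinson's description of $\Db(\PP)$ turns a perfect complex into a system of short exact sequences of vector spaces on a train track. The complex is spherical exactly when this system has only scalar endomorphisms. Consider the largest vector space $V$ of such a system. It comes with two subspaces $U$ and $W$, and every map
\[
V\longrightarrow V/(U+W)\longrightarrow U\cap W\longrightarrow V
\]
defines a nilpotent endomorphism of the system. Hence $U\cap W=0$ or $U+W=V$. These two cases are the two ways of splitting a train track. Splitting lowers the total dimension, and the process ends with an embedded circle and a scalar. This is the pair $(\gamma,\lambda)$. For transitivity it then suffices to consider loops which cross once, so we never compute the action of a twist on a general object.\medskip

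\noindent Several ingredients have a history. Complexes on nodal curves were described through the normalization by Burban and Drozd \cite{BD04}. Section \ref{SecPerf} is an elementary form of the gluing of Kronecker quivers by Sibilla, Treumann and Zaslow \cite{STZ}, and systems of exact triangles on a triangulated surface appear in the work of Dyckerhoff and Kapranov \cite{DK}. Our representations of loops are band modules over the algebras of \cite{ABCP}, and their morphisms are counted as in \cite{CB,Kra}. Bricks over gentle algebras are related to simple curves in \cite{CD,DLP} by means of the classification of strings and bands. Splitting is a basic move in Thurston's theory of train tracks \cite{PH}. Hanselman, Rasmussen and Watson \cite{HRW} use immersed train tracks, with different moves, to classify arbitrary objects of a related category. A reduction adapted to simple objects is used for vector bundles by Bodnarchuk, Drozd and Greuel \cite{BDG}. Finally, chains of loops which cross once go back to Lickorish \cite{Lic} and are applied to spherical objects in \cite{AS}.

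None of these results is assumed. We use Beilinson's theorem for $\PP$, Serre duality, the invertibility of spherical twists, and three textbook facts about curves which are stated below. The further results of \cite{Opp}, on the structure of the group of auto-equivalences and on vector bundles, are not treated here.

\subsection*{Organization of the paper}
Section \ref{SecRep} introduces exact representations of a triangulated torus, and Section \ref{SecPerf} compares them with perfect complexes. Section \ref{SecTracks} contains the splitting argument. In Section \ref{SecLoops} we decide which loops can be graded and count morphisms. Both theorems are proved in Section \ref{SecProofs}.

\section*{Conventions and general notation}

\noindent All vector spaces are finite-dimensional. For vector spaces and representations, $\Hom$ disregards any gradings. For complexes we put $\Hom^\bullet(E,E')=\bigoplus_m\Hom(E,E'[m])$. Multiplication by $(-1)^{mj}$ in degree $j$ identifies $E'[m]$ with the regraded complex $E'$ with unchanged differential. We use this identification throughout, so chain maps of all degrees commute with differentials.

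The curve $C_n$ is obtained from copies $\PP_i$ of $\PP$, $i\in\ZZ/n\ZZ$, by gluing $0=(1:0)\in\PP_i$ to $\infty=(0:1)\in\PP_{i-1}$ in a node $z_i$. Its dualizing sheaf is trivial. Serre duality therefore reads $\Hom(E,F)^*\cong\Hom(F,E[1])$ for $E\in\Perf(C_n)$ and $F\in\Db(C_n)$. In particular, a perfect complex $E$ is spherical in the sense of \cite{ST} if and only if $\dim\Hom^\bullet(E,E)=2$.

Loops are smooth, and a loop is \textbf{simple} if it is embedded. We use the following facts; see \cite[Chapter 1]{FM} for the first two and \cite{Hopf} for the third.
\begin{itemize}
\item[(T1)] On a closed flat torus, a separating simple loop bounds a disc, and a non-separating one is smoothly isotopic to a straight loop.
\item[(T2)] On a complete hyperbolic surface of finite area, a non-separating simple loop is homotopic to a unique closed geodesic, which is again simple and non-separating. Distinct simple closed geodesics realize the geometric intersection number, that is, the least number of intersections within their homotopy classes.
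\item[(T3)] The tangent of a piecewise smooth simple closed plane curve turns by $2\pi$ in total if the curve is traversed counter-clockwise.
\end{itemize}

\section{Exact representations of a triangulated torus}\label{SecRep}

\noindent Let $\TT=\mathbb{R}^2/(n\ZZ\times\ZZ)$, and let $\Sigma\subset\TT$ be the complement of the $n$ integral points. We triangulate $\Sigma$ by the edges $h_i$, $d_i$ and $v_i$ which join $(i,0)$ to $(i+1,0)$, $(i+1,1)$ and $(i,1)$ respectively. The $i$-th square consists of a triangle $t_i^0$ with sides $h_i,d_i,v_i$ and a triangle $t_i^\infty$ with sides $h_i,d_i,v_{i+1}$. In both cases the sides are listed clockwise, see Figure \ref{FigSquare}.

We regard each \textbf{corner} of a triangle as an arrow $c\colon e\to e'$ from one side to the next in clockwise order. Thus a path which crosses the triangle from $e$ to $e'$ has $c$ on its left. The \textbf{degree} $|c|$ is $1$ for the corners $h_i\to d_i$ and $0$ for all others.

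\begin{figure}[ht]
\begin{tikzpicture}
\draw (0,0) rectangle (3,3);
\draw (0,0)--(3,3);
\node[below] at (1.5,0) {$h_i$};
\node[above] at (1.5,3) {$h_i$};
\node[left] at (0,1.5) {$v_i$};
\node[right] at (3,1.5) {$v_{i+1}$};
\node[fill=white] at (1.5,1.5) {$d_i$};
\node at (0.8,2.2) {$t_i^0$};
\node at (2.2,0.8) {$t_i^\infty$};
\foreach \x in {0,3}{\foreach \y in {0,3}{\filldraw[fill=white] (\x,\y) circle (2pt);}}
\begin{scope}[shift={(7.5,1)}]
\draw (90:2)--(210:2)--(330:2)--cycle;
\foreach \a in {30,150,270}{
\draw[very thick] (\a:1.4)--(\a:0.7) .. controls (\a:0.25) and ({\a+120}:0.25) .. ({\a+120}:0.7);
\filldraw[fill=white] ({\a+60}:2) circle (2pt);}
\end{scope}
\end{tikzpicture}
\caption{The $i$-th square (left), and the train track of Corollary \ref{CorBricks} inside one triangle (right).}\label{FigSquare}
\end{figure}

\begin{definition}
An \textbf{exact representation} $M$ consists of a vector space $M_e$ for each edge $e$ and a linear map $M_c\colon M_e\to M_{e'}$ for each corner $c\colon e\to e'$, such that the three maps of each triangle $t$ form an exact cyclic sequence $M|_t$. A morphism is a family of linear maps which commutes with all $M_c$. We call $M$ a \textbf{brick} if $\End(M)=\Bbbk$. A \textbf{grading} of $M$ is a $\ZZ$-grading of the spaces $M_e$ for which each $M_c$ has degree $|c|$.
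\end{definition}

\noindent For a corner $c\colon e\to e'$ of $t$, let $S_c$ be the cyclic sequence with $\Bbbk$ at $e$ and $e'$, the identity at $c$, and zero elsewhere. Choosing complements to the three kernels shows that $M|_t$ is a direct sum of such sequences. Distinct corners $c,c'$ of $t$ share exactly one side, and one reads off that
\begin{equation}\label{EqLocal}
\Hom(S_c,S_{c'})=\begin{cases}\Bbbk,&\text{if $c=c'$, or if the source of $c$ is the target of $c'$;}\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
For exact representations $M$ and $M'$, consider the map
\[
\Phi\colon\bigoplus_t\Hom(M|_t,M'|_t)\longrightarrow\bigoplus_e\Hom(M_e,M'_e)
\]
whose $e$-component is the difference of the maps supplied by the two triangles adjacent to $e$. Its kernel is $\Hom(M,M')$. We set
\[
\hom^\bullet(M,M')=\dim\ker\Phi+\dim\coker\Phi.
\]

\begin{lem}\label{LemSquare}
Every exact representation satisfies $\hom^\bullet(M,M)=2\dim\End(M)$.
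\end{lem}
\begin{proof}
Let $m_1,m_2,m_3$ be the multiplicities of the three sequences $S_c$ in $M|_t$. By \eqref{EqLocal},
\[
\dim\End(M|_t)=\sum_{j\leq l}m_jm_l=\frac12\sum_{j<l}(m_j+m_l)^2=\frac12\sum_{e\subset t}(\dim M_e)^2.
\]
Each edge lies on two triangles, so the source and the target of $\Phi$ have the same dimension.
\end{proof}

\section{Perfect complexes as exact representations}\label{SecPerf}

\noindent We attach an exact representation to each perfect complex. By Beilinson's theorem \cite{Bei}, every object of $\Db(\PP)$ is isomorphic to a complex
\begin{equation}\label{EqBeilinson}
\big(A\otimes\cO(-1)\big)\oplus\big(B\otimes\cO\big)\quad\text{with differential}\quad xu_0+yu_\infty.
\end{equation}
Here $A$ and $B$ are graded vector spaces, $u_0,u_\infty\colon A\to B$ have degree $1$, and $x,y$ are the homogeneous coordinates. As $\cO(-1)\oplus\cO$ has no higher self-extensions, morphisms between such complexes are homotopy classes of chain maps. The fibre of \eqref{EqBeilinson} at $s\in\{0,\infty\}$ has cohomology $F_s=\ker u_s\oplus\coker u_s$, which sits in an exact cyclic sequence
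\begin{equation}\label{EqFibre}
A\xrightarrow{\ u_s\ }B\longrightarrow F_s\longrightarrow A.
\end{equation}

Let $E\in\Perf(C_n)$, and write its derived pullback $E_i$ to $\PP_i$ in the form \eqref{EqBeilinson}. Place $A$ on $h_i$, $B$ on $d_i$, and the cohomology of the derived fibre of $E$ at $z_i$ on $v_i$. Then $F_0$ and $F_\infty$ are the spaces on $v_i$ and $v_{i+1}$. The sequences \eqref{EqFibre}, placed on the triangles $t_i^s$, thus form a graded exact representation $M(E)$.

A morphism $E\to E'[m]$ induces maps on the fibres. It also induces maps $A\to A'$ and $B\to B'$, the diagonal entries of a chain map, and these are not affected by homotopies. We obtain linear maps
\begin{equation}\label{EqFunctor}
\Hom^\bullet(E,E')\longrightarrow\Hom(M(E),M(E'))
\end{equation}
which respect composition. In particular, $M(E)$ is independent of the choices up to isomorphism.

\begin{prp}\label{PrpPerf}
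Let $E,E'\in\Perf(C_n)$.
\begin{enumerate}
\item The map \eqref{EqFunctor} is surjective, and $\dim\Hom^\bullet(E,E')=\hom^\bullet(M(E),M(E'))$.
\item A morphism $E\to E'[m]$ is invertible if its image under \eqref{EqFunctor} is invertible.
\item Every graded exact representation is isomorphic to $M(F)$ for some $F\in\Perf(C_n)$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) Write $M=M(E)$ and $M'=M(E')$. We first fix $i$ and put
\[
Q=\Hom(A,A')\oplus\Hom(B,B'),\qquad D_s\colon Q\to\Hom(A,B'),\quad(\alpha,\beta)\mapsto u'_s\alpha-\beta u_s,
\]
as well as $D=(D_0,D_\infty)$. A chain map $E_i\to E'_i$ has diagonal entries $(\alpha,\beta)\in\ker D$ and an arbitrary off-diagonal entry $x\eta_0+y\eta_\infty$. It is null-homotopic if and only if $(\alpha,\beta)=0$ and $(\eta_0,\eta_\infty)\in\im D$. A morphism between the sequences \eqref{EqFibre} consists of a pair $(\alpha,\beta)\in\ker D_s$ and an arbitrary element of $\Hom(\ker u_s,\coker u'_s)=\coker D_s$. Hence
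\[
\Hom^\bullet(E_i,E'_i)=\ker D\oplus\coker D,\qquad\Hom(M|_{t_i^s},M'|_{t_i^s})=\ker D_s\oplus\coker D_s,
\]
and the chain map above induces $((\alpha,\beta),[\eta_s])$ on $t_i^s$. We have $\ker D=\ker D_0\cap\ker D_\infty$. Moreover, $\coker D\to\coker D_0\oplus\coker D_\infty$ is surjective with kernel
\[
(\im D_0\oplus\im D_\infty)/\im D\cong Q/(\ker D_0+\ker D_\infty).
\]
Write $\Phi=(\Phi_1,\Phi_2)$, where $\Phi_1$ collects the components at all $h_i$ and $d_i$, and $\Phi_2$ those at all $v_i$. Summing the above over $i$, we find that the natural map
\[
r\colon\bigoplus_i\Hom^\bullet(E_i,E'_i)\longrightarrow\ker\Phi_1
\]
is surjective and that $\ker r\cong\coker\Phi_1$.

Let $\nu$ be the normalization map. We tensor the sequence $0\to\cO_{C_n}\to\nu_*\cO\to\bigoplus_i\Bbbk(z_i)\to0$ with $E^\vee\otimes E'$ and take hypercohomology. This gives the long exact sequence
\[
\cdots\longrightarrow\Hom^\bullet(E,E')\longrightarrow\bigoplus_i\Hom^\bullet(E_i,E'_i)\xrightarrow{\ \Phi_2r\ }\bigoplus_i\Hom(M_{v_i},M'_{v_i})\longrightarrow\cdots.
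\]
So $\Hom^\bullet(E,E')$ maps onto $\ker(\Phi_2r)$, which $r$ maps onto $\ker\Phi=\Hom(M,M')$. Furthermore,
\begin{align*}
\dim\Hom^\bullet(E,E')&=\dim\ker(\Phi_2r)+\dim\coker(\Phi_2r)\\
&=\dim\ker\Phi+\dim\coker\Phi_1+\dim\coker(\Phi_2|_{\ker\Phi_1}),
\end{align*}
and the last two terms add up to $\dim\coker\Phi$.

(2) If all $\alpha$ and $\beta$ are invertible, then the morphism is invertible on every $\PP_i$. Its cone is then a perfect complex whose derived fibres all vanish, so the cone is zero.

(3) Let $M$ be a graded exact representation. The two maps $M_{h_i}\to M_{d_i}$ define a complex $K_i$ of the form \eqref{EqBeilinson}. By exactness, the sequences \eqref{EqFibre} can be identified with the graded sequences $M|_{t_i^s}$. This identifies the cohomology of both fibres $K_{i-1}|_\infty$ and $K_i|_0$ with $M_{v_i}$. In particular, the Laurent polynomials $\sum_j\operatorname{rk}(K_i^j)q^j$ are all congruent modulo $1+q$. We make them equal by adding to the $K_i$ shifted copies of the contractible complex $\cO\xrightarrow{1}\cO$.

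A complex of vector spaces is the sum of its cohomology and a contractible complex, and the latter is determined by its graded dimension. Our identifications therefore lift to isomorphisms of complexes $K_{i-1}|_\infty\cong K_i|_0$. Gluing along them term by term gives a bounded complex $F$ of vector bundles on $C_n$ with $M(F)\cong M$.
\end{proof}

\begin{cor}\label{CorSpherical}
The assignment $E\mapsto M(E)$ is a bijection from spherical objects, up to isomorphism and shift, to isomorphism classes of bricks which admit a grading.
\end{cor}
\begin{proof}
By Lemma \ref{LemSquare} and Proposition \ref{PrpPerf} (1), $E$ is spherical if and only if $M(E)$ is a brick. Part (3) gives surjectivity. If $M(E)$ and $M(E')$ are isomorphic bricks, then $\Hom(M(E),M(E'))$ is spanned by an isomorphism. By (1), some morphism $E\to E'[m]$ has non-zero image in this space, and by (2) this morphism is invertible.
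\end{proof}

\section{Bricks as simple loops}\label{SecTracks}

\noindent In this section we show that every brick comes from a simple loop.

\subsection{The representation of a loop}
Consider a loop $\gamma\subset\Sigma$ which meets at least one edge and is transverse to all edges. The edges cut $\gamma$ into \textbf{segments}. We call $\gamma$ \textbf{normal} if every segment joins two different sides of its triangle, so that it cuts off a corner. For a normal loop $\gamma$ with a local system $L$ of rank one, put
\[
M(\gamma,L)_e=\bigoplus_{p\in\gamma\cap e}L_p.
\]
The map at a corner $c$ is parallel transport along the segments which cut off $c$, and is zero on the other summands. Each such segment contributes a summand $S_c$ to its triangle, so $M(\gamma,L)$ is an exact representation.

\subsection{Train tracks and splitting}
A \textbf{train track} $\tau$ is a finite trivalent graph embedded in $\Sigma$, possibly with circles as further components. Its edges and circles are called \textbf{branches} and its vertices \textbf{switches}. At each switch the three branch ends are tangent. One of them, the \textbf{large} end, arrives from one side and forks into two \textbf{small} ends, a left and a right one. There is no condition on the complement of $\tau$.

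\begin{definition}
A \textbf{representation} $V$ of $\tau$ consists of a vector space $V_b$ for every branch $b$ (a local system, if $b$ is a circle) and a short exact sequence
\[
0\longrightarrow V_{\mathrm{right}}\longrightarrow V_{\mathrm{large}}\longrightarrow V_{\mathrm{left}}\longrightarrow0
\]
at every switch. Morphisms are families of maps on the branches which commute with these sequences.
\end{definition}

\noindent A simple loop $\gamma$ is \textbf{carried} by $\tau$ if it runs along $\tau$ in a thin neighbourhood and never reverses at a switch. Together with a local system $L$ of rank one, it defines a representation $V(\gamma,L)$. The space on a branch has one summand, a fibre of $L$, for each strand of $\gamma$ along that branch. The maps at the switches are the evident inclusions and projections.

\begin{prp}\label{PrpSplit}
Let $V$ be a representation of a train track $\tau$ with $\End(V)=\Bbbk$. Then $V\cong V(\gamma,L)$ for a simple loop $\gamma$ carried by $\tau$ and a local system $L$ of rank one on $\gamma$.
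\end{prp}
\begin{proof}
We use induction on $\sum_b\dim V_b$. First delete all branches with $V_b=0$. Wherever this leaves a switch with two ends, its sequence is an isomorphism, which we use to join the two ends. The sum does not increase, so we may assume that all $V_b$ are non-zero.

If there is no switch, then $\tau$ is a single circle because $V$ is indecomposable. The monodromy is an endomorphism of $V$, hence a scalar. So $V$ has rank one and we are done.

Otherwise, choose $b$ with $\dim V_b$ maximal among the branches which are not circles. The space at a small end is strictly smaller than the space at the adjacent large end. Hence both ends of $b$ are large, and its two switches carry sequences
\begin{equation}\label{EqTwo}
0\to U\to V_b\to X\to0,\qquad 0\to W\to V_b\to Y\to0,
\end{equation}
arranged as in the middle of Figure \ref{FigSplit}. Any map $V_b\to V_b/(U+W)\to U\cap W\subseteq V_b$, extended by zero on all other branches, is an endomorphism of $V$ with square zero. It must vanish. Hence at least one of the following holds.
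\begin{itemize}
\item[(a)] $U\cap W=0$. With $N=V_b/(U+W)$, we have exact sequences
\[
0\to W\to X\to N\to0,\qquad 0\to U\to Y\to N\to0,
\]
and $V_b$ is the fibre product of $X$ and $Y$ over $N$.
\item[(b)] $U+W=V_b$. With $N=U\cap W$, we have exact sequences
\[
0\to N\to W\to X\to0,\qquad 0\to N\to U\to Y\to0,
\]
and $V_b$ is the pushout of $U$ and $W$ along $N$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\foreach \s in {-5,0,5}{
\node[left] at (\s-1.5,0.6) {$W$};
\node[right] at (\s+1.5,0.6) {$X$};
\node[left] at (\s-1.5,-0.6) {$Y$};
\node[right] at (\s+1.5,-0.6) {$U$};}
\draw[thick] (-1.5,0.6) to[out=0,in=180] (-0.5,0) -- (0.5,0) to[out=0,in=180] (1.5,0.6);
\draw[thick] (-1.5,-0.6) to[out=0,in=180] (-0.5,0);
\draw[thick] (0.5,0) to[out=0,in=180] (1.5,-0.6);
\node[above] at (0,0) {$V_b$};
\node at (0,-1.2) {$\tau$};
\foreach \s in {-5,5}{
\draw[thick] (\s-1.5,0.6)--(\s+1.5,0.6);
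\draw[thick] (\s-1.5,-0.6)--(\s+1.5,-0.6);}
\draw[thick] (-6,-0.6) to[out=0,in=180] (-4,0.6);
\node at (-4.55,-0.05) {$N$};
\node at (-5,-1.2) {$\tau'$ in case (a)};
\draw[thick] (4,0.6) to[out=0,in=180] (6,-0.6);
\node at (5.45,0.05) {$N$};
\node at (5,-1.2) {$\tau'$ in case (b)};
\end{tikzpicture}
\caption{The two ways of splitting $b$. The four outer ends need not belong to distinct branches.}\label{FigSplit}
\end{figure}

\noindent In either case, let $\tau'$ be the train track obtained by changing $\tau$ near $b$ as in Figure \ref{FigSplit}. The two new sequences define a representation $V'$ of $\tau'$. Its total dimension is smaller, since $\dim N<\dim V_b$.

Conversely, the fibre product in case (a), or the pushout in case (b), produces sequences \eqref{EqTwo} from any representation of $\tau'$. This defines a linear functor $G$ from representations of $\tau'$ to representations of $\tau$, with $G(V')\cong V$. It is faithful because the space on the new branch is a quotient or a subspace of a space which $G$ leaves unchanged. Thus $\End(V')=\Bbbk$, and by induction $V'$ is the representation of a simple loop $\gamma$ carried by $\tau'$ with a local system $L$.

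In the picture of $\tau'$, every strand of $\gamma$ follows the top line, the bottom line or the diagonal. The fibre product or pushout has exactly one summand for each of these strands. Pushing them side by side along $b$ is an isotopy, after which $\gamma$ is carried by $\tau$ and $V\cong G(V')\cong V(\gamma,L)$.
\end{proof}

\begin{cor}\label{CorBricks}
Every brick is isomorphic to $M(\gamma,L)$ for a simple normal loop $\gamma$ and a local system $L$ of rank one.
\end{cor}
\begin{proof}
Let $\tau$ be the train track with one branch across each edge and one branch across each corner, as in Figure \ref{FigSquare}. Given an exact representation $M$, place $M_e$ on the branch of $e$ and $\im M_c$ on the branch of $c$. On entering a triangle through $e$, we see the corner $c$ with source $e$ on the left and the corner $c'$ with target $e$ on the right. We give this switch the sequence $0\to\im M_{c'}\to M_e\to\im M_c\to0$.

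This is an equivalence between exact representations and representations of $\tau$. Loops carried by $\tau$ are normal, and $M(\gamma,L)$ corresponds to $V(\gamma,L)$. Now apply Proposition \ref{PrpSplit}.
\end{proof}

\section{Gradings, morphisms and intersections}\label{SecLoops}

\noindent It remains to decide which $M(\gamma,L)$ can be graded and to compute the morphisms between them.

\subsection{Gradings and winding numbers}
The \textbf{winding number} of an oriented normal loop is the sum $\omega(\gamma)=\sum\pm|c|$ over its segments. Here $c$ is the corner cut off by the segment, and the sign is positive if the segment runs from the source of $c$ to its target.

\begin{lem}\label{LemGrading}
For a simple normal loop $\gamma$, the representation $M=M(\gamma,L)$ admits a grading if and only if $\gamma$ is non-separating.
\end{lem}
\begin{proof}
We show that both conditions are equivalent to $\omega(\gamma)=0$.

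The equation $\omega(\gamma)=0$ holds if and only if there are integers $g(p)$, one for each point $p$ where $\gamma$ meets an edge, with the following property: if a segment cuts off $c$ and has ends $p$ on the source and $p'$ on the target of $c$, then $g(p')=g(p)+|c|$. Given $g$, we grade $M$ by placing $L_p$ in degree $g(p)$. Conversely, suppose that $M$ is graded. Let $\pi_j$ be the projection onto degree $j$, and let $\pi_j(p)\in\Bbbk$ be its diagonal entry at $L_p$. The identity $\pi_{j+|c|}M_c=M_c\pi_j$ gives $\pi_{j+|c|}(p')=\pi_j(p)$. As $\sum_j\pi_j(p)=1$, we may take $g(p)=\min\{j\mid\pi_j(p)\neq0\}$.

Next, deform $\gamma$ so that it meets the edges at right angles in the flat metric. A segment from the source to the target of $c$ then turns by the interior angle $\angle c$, by (T3) for the region which it cuts off. Put $\theta(d_i)=\pi/4$, $\theta(v_i)=\pi/2$ and $\theta(h_i)=\pi$. Every corner $c\colon e\to e'$ satisfies
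\[
\angle c=\theta(e')-\theta(e)+\pi|c|,
\]
so $\gamma$ turns by $\pi\omega(\gamma)$ in total. Now apply (T1), noting that $\gamma$ separates $\Sigma$ if and only if it separates $\TT$. A separating loop lifts to a simple closed plane curve and turns by $\pm2\pi$. A non-separating loop is isotopic in $\TT$ to a straight one. It turns by $0$, since the total turning is a multiple of $2\pi$ which varies continuously during an isotopy.
\end{proof}

\subsection{Morphisms and intersections}
Give $\Sigma$ the complete hyperbolic metric obtained by gluing ideal triangles without shearing. The edges are geodesics, so every closed geodesic is normal. Fix an orientation of each simple closed geodesic $\gamma$, and write $M(\gamma,\lambda)$ for $M(\gamma,L)$ if $L$ has monodromy $\lambda\in\Bbbk^\times$.

\begin{prp}\label{PrpHom}
For simple closed geodesics $\gamma,\gamma'$ and $\lambda,\lambda'\in\Bbbk^\times$,
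\[
\hom^\bullet\big(M(\gamma,\lambda),M(\gamma',\lambda')\big)=\begin{cases}|\gamma\cap\gamma'|,&\text{if }\gamma\neq\gamma';\\ 0,&\text{if }\gamma=\gamma'\text{ and }\lambda\neq\lambda';\\ 2,&\text{if }\gamma=\gamma'\text{ and }\lambda=\lambda'.\end{cases}
\]
In particular, $M(\gamma,\lambda)$ is a brick.
\end{prp}
\begin{proof}
The target of $\Phi$ is the sum of the lines $\Hom(L_p,L'_q)$ over all pairs of points $p\in\gamma$, $q\in\gamma'$ on a common edge. Starting from such a pair, follow the two loops in both directions for as long as they cut off the same corners. This partitions the pairs into \textit{stretches}. A stretch either closes up or has two ends, at each of which $\gamma$ and $\gamma'$ enter a triangle together and then part.

By \eqref{EqLocal}, the source of $\Phi$ is a sum of lines of two kinds. There is one for any two segments which cut off the same corner. It maps non-trivially to two consecutive pairs of a stretch. There is also one for each end of a stretch at which, looking outwards, $\gamma$ turns left and $\gamma'$ turns right. It maps non-trivially to the last pair. There are no other entries, so $\Phi$ is a direct sum of blocks indexed by the stretches.

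Consider a stretch with $m$ pairs and two ends, and suppose that $\gamma$ turns left at $j\in\{0,1,2\}$ of the ends. Its block $\Bbbk^{m-1+j}\to\Bbbk^m$ is bidiagonal with non-zero entries on both diagonals. It therefore has maximal rank and contributes $|j-1|$ to $\hom^\bullet$. Now $j\neq1$ means that $\gamma$ and $\gamma'$ change sides along the stretch, the two end triangles included. Two geodesics in the hyperbolic plane cross at most once. Thus $|j-1|$ is the number of crossings along the stretch. Any two segments in a triangle have ends on a common side, so every crossing of $\gamma$ and $\gamma'$ belongs to exactly one stretch. If $\gamma=\gamma'$, there are no crossings.

If a stretch closes up, then the corresponding lifts of $\gamma$ and $\gamma'$ to the hyperbolic plane stay at bounded distance and hence coincide. So $\gamma=\gamma'$, and the stretch consists of all pairs $(p,p)$. Its block is the Mayer--Vietoris complex of the local system $L^\vee\otimes L'$ on the circle $\gamma$, cut into its segments. It contributes $2$ if $\lambda=\lambda'$ and $0$ otherwise. This proves the formula, and the last assertion follows from Lemma \ref{LemSquare}.
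\end{proof}

\section{The proofs of Theorem \ref{ThmA} and Theorem \ref{ThmB}}\label{SecProofs}

\noindent We begin with the classification.

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Corollary \ref{CorSpherical} and (T2), it suffices to show that the $M(\gamma,\lambda)$, for $\gamma$ a non-separating simple closed geodesic and $\lambda\in\Bbbk^\times$, list every gradable brick exactly once. They are gradable bricks by Lemma \ref{LemGrading} and Proposition \ref{PrpHom}.

Conversely, by Corollary \ref{CorBricks} and Lemma \ref{LemGrading}, every gradable brick has the form $M(\delta,L)$ for a non-separating simple normal loop $\delta$. The surface $\Sigma$ deformation retracts onto the dual graph of the triangulation, and normal loops give cyclically reduced closed walks in this graph. Such a walk is determined by its homotopy class. Hence $\delta$ and its geodesic $\gamma$ cut off the same cyclic sequence of corners, and $M(\delta,L)\cong M(\gamma,\lambda)$ for the monodromy $\lambda$ of $L$.

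Suppose that $M(\gamma,\lambda)\cong M(\gamma',\lambda')$. Then $|\gamma\cap e|=|\gamma'\cap e|$ for every edge $e$. These numbers determine how many segments cut off each corner, and up to isotopy there is only one way to draw the segments disjointly. So $\gamma=\gamma'$, and then $\lambda=\lambda'$ by Proposition \ref{PrpHom}. This establishes the bijection.

The formula for $\dim\Hom^\bullet(E,E')$ follows from Propositions \ref{PrpPerf} and \ref{PrpHom} and from (T2). Finally, $M(\cO_{C_n})$ is one-dimensional on all $d_i$ and $v_i$ and zero on all $h_i$, so its loop is horizontal. The representation of a smooth rational point of $\PP_i$ is one-dimensional on $h_i$ and $d_i$ and zero elsewhere, so its loop is vertical.
\end{proof}

\noindent For transitivity, call two simple loops \textbf{adjacent} if they meet in exactly one point and are transverse there. Adjacent loops are non-separating. Their geometric intersection number is $1$, since its parity is a homotopy invariant. The following is well known.

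\begin{lem}\label{LemChain}
Any two non-separating simple loops on $\Sigma$ are joined by a finite sequence of simple loops on $\Sigma$ in which consecutive members are adjacent.
\end{lem}
\begin{proof}
Adjacency persists under $C^1$-small perturbations. It therefore suffices to find such a sequence on $\TT$, as its inner members can then be pushed off the punctures. By (T1), every non-separating simple loop on $\TT$ is adjacent to some loop. Hence nearby members of a smooth isotopy have a common adjacent loop, and by compactness isotopic loops can be joined. This reduces the claim to straight loops. Two of these are adjacent if their classes form a basis of $H_1(\TT,\ZZ)\cong\ZZ^2$, and Euclid's algorithm joins every primitive vector to $(1,0)$ by such steps.
\end{proof}

\noindent We recall from \cite[Section 2]{ST} that for a spherical object $E$, the twist $T_E$ is an exact auto-equivalence of $\Db(C_n)$, and that for every $F$ there are distinguished triangles
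\[
\Hom^\bullet(E,F)\otimes E\xrightarrow{\ \mathrm{ev}\ }F\longrightarrow T_E(F),\qquad T_E^{-1}(F)\longrightarrow F\xrightarrow{\ \mathrm{coev}\ }\Hom^\bullet(F,E)^*\otimes E.
\]

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Theorem \ref{ThmA} and Lemma \ref{LemChain}, any two spherical objects are joined by a sequence of spherical objects in which consecutive members $E,F$ satisfy $\dim\Hom^\bullet(E,F)=1$. It is enough to treat one such pair. After a shift, $\Hom^\bullet(E,F)$ is spanned by a morphism $f\colon E\to F$. The two triangles show that
\[
T_E(F)\cong\operatorname{Cone}(f)\cong T_F^{-1}(E)[1].
\]
Hence $T_FT_E(F)\cong E[1]$.
\end{proof}

\end{document}
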